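\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{algorithm}{Algorithm}

\newcommand{\1}{\mathbf{1}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Test}{\textsc{Test}}
\newcommand{\Trim}{\textsc{Trim}}
\newcommand{\Walk}{\textsc{Walk}}

\title{Faster algorithms for approximating densest $k$-subgraphs\\ to within $O(n^{1/4})$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the densest $k$-subgraph problem, one is given a graph on $n$ vertices and seeks $k$ vertices spanning as many edges as possible. The best known approximation algorithm, due to Bhaskara, Charikar, Chlamt\'a\v{c}, Feige, and Vijayaraghavan (2010), achieves ratio $n^{1/4+\eps}$ in time $n^{O(1/\eps)}$ and ratio $O(n^{1/4})$ in time $n^{O(\log n)}$. The exponent $1/4$ is conjectured to be optimal. We ask how much time is needed to reach it.

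We first reduce both runtime exponents exponentially. We give deterministic algorithms with ratio $O(n^{1/4+\eps})$ in time $n^{O(\log(1/\eps))}$ and ratio $O(n^{1/4})$ in time $n^{O(\log\log n)}$. The method also reaches the log-density ratio $n^{\beta(1-\beta)}$ for $k=n^\beta$, and the ratio $\widetilde O(n^{3-2\sqrt2})$ for the smallest $m$-edge subgraph problem. We then show that for all $k\le\sqrt n$, ratio $O(n^{1/4})$ is achievable in polynomial time. Whether polynomial time suffices for $k$ slightly above $\sqrt n$ remains open.

Our approach adapts to worst-case inputs an idea of Kunisky and Mao (2026) for planted clique: brute force search over many seed vertices can be replaced by dynamic programming over large patterns of small treewidth.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Densest $k$-subgraph problem}

Let $G=(V,E)$ be a graph on $n$ vertices, and write $e(W)$ for the number of edges inside $W\subseteq V$. The \emph{densest $k$-subgraph} problem (D$k$S) asks for a set attaining
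\[
\OPT=\max\{e(W):|W|\le k\}.
\]
An algorithm has \emph{ratio} $\rho$ if it always returns at most $k$ vertices spanning at least $\OPT/\rho$ edges. D$k$S is the optimization version of the clique problem. It is also a standard source of reductions, and one of the best known problems whose approximability is far from understood. The main algorithms are the following.
\begin{itemize}
\item \textbf{Greedy and convex methods:} Ratio $O(n/k)$ follows from greedy vertex removal \cite{AITT} or from semidefinite programming \cite{FL}. Ratio $O(k)$ follows from taking any $\lfloor k/2\rfloor$ edges.
\item \textbf{Counting walks:} After a first polynomial ratio was obtained in \cite{KP}, Feige, Kortsarz, and Peleg \cite{FKP} reached a ratio slightly below $n^{1/3}$ by examining short walks between pairs of vertices.
\item \textbf{Counting caterpillars:} Bhaskara, Charikar, Chlamt\'a\v{c}, Feige, and Vijayaraghavan \cite{BCCFV} obtained ratio $n^{1/4+\eps}$ in time $n^{O(1/\eps)}$, and ratio $O(n^{1/4})$ in time $n^{O(\log n)}$. For $k=n^\beta$, their analysis gives ratio $n^{\beta(1-\beta)+\eps}$. We know of no later improvement to these guarantees.
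\end{itemize}

The quantity $n^{\beta(1-\beta)}$ is called the \emph{log-density threshold}. It arises from the problem of detecting a random dense subgraph planted in a sparser random graph, and its largest value $n^{1/4}$ is conjectured to be the limit of efficient approximation (see \cite{CDM}). The evidence includes lower bounds for the Sherali--Adams hierarchy \cite{BCGVZ,CM} and, when $k\le\sqrt n$, for the sum-of-squares hierarchy \cite{JPRX}. The best hardness result under the exponential time hypothesis rules out ratio $n^{1/(\log\log n)^{O(1)}}$ \cite{Man}.

\subsection{Cost of reaching the threshold}

If $n^{1/4}$ is the right ratio, it remains to determine the time needed to attain it. The bounds of \cite{BCCFV} have the form of a tradeoff, in which halving the distance to the threshold doubles the runtime exponent.

\begin{definition}
For $0<\eps\le1/2$, let $\kappa(\eps)$ be the infimum of all $\kappa$ such that some algorithm running in time $O(n^\kappa)$ has ratio $O(n^{1/4+\eps})$ for D$k$S.
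\end{definition}

\begin{question}\label{q:main}
Must $\kappa(\eps)$ grow like $1/\eps$, and is time $n^{\Omega(\log n)}$ needed for ratio $O(n^{1/4})$? Can this ratio even be achieved in polynomial time?
\end{question}

We answer the first part in the negative. We answer the second part in the affirmative for $k\le\sqrt n$. Table~\ref{tab:results} compares the bounds.

\begin{table}[h]
\centering
\begin{tabular}{l|l||c|c}
\hline
Ratio & Range of $k$ & Our runtime & Prior work \cite{BCCFV}\\
\hline
$O(n^{1/4+\eps})$ & all $k$ & $n^{O(\log(1/\eps))}$ & $n^{O(1/\eps)}$\\
$O(n^{1/4})$ & all $k$ & $n^{O(\log\log n)}$ & $n^{O(\log n)}$\\
$O(n^{1/4})$ & $k\le\sqrt n$ & $O(n^6)$ & $n^{O(\log n)}$\\
\hline
\end{tabular}
\caption{Runtime needed to reach the log-density threshold, in the worst case over the stated range of $k$.}
\label{tab:results}
\end{table}

\subsection{Summary of the prior approach}\label{sec:prior}

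We recall informally where the exponent $1/\eps$ comes from. Suppose that $G$ resembles a random graph of edge density $1/k$, and that it hides a subgraph $H$ on $k$ vertices with degrees about $n^{1/4}$. We call a vertex of $H$ that is guessed by exhaustive search a \emph{seed}. Each seed multiplies the runtime by $n$. The aim is to use seeds to construct a set in which $H$ is so concentrated that a greedy procedure finds a dense subgraph.

Let $k=b\sqrt n$ with $b>1$. The vertices at distance two from a seed form about a $b^{-2}$ fraction of $V$, but a $b^{-1}$ fraction of $H$. One seed therefore improves the concentration of $H$ by a factor of $b$. The caterpillars of \cite{BCCFV} repeat this gain with a new seed at each leaf. A polynomial gain is needed in total, so about $\log n/\log b$ seeds are used. The same count arises for $k=\sqrt n/b$. Thus the expensive inputs are those with $k$ close to, but not equal to, $\sqrt n$.

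\subsection{Main results}

All of our algorithms are deterministic, logarithms are to base $2$, and implicit constants are absolute. Our first result holds for every $k$. Its parameter $g$ is the factor by which we are willing to miss the threshold.

\begin{theorem}\label{thm:general}
Let $2\le k\le n$, write $k=n^\beta$, and let $2^{14}\le g\le n$. There is an algorithm for D$k$S with ratio $O(g\,n^{\beta(1-\beta)})$ that runs in time $n^{T+O(1)}$, where
\[
T\le\frac2\beta+2\log_{3/2}\frac{\log n}{\log g}+2 .
\]
\end{theorem}

For $k\le\sqrt n$, three seeds suffice to reach $n^{1/4}$.

\begin{theorem}\label{thm:three}
For $k\le\sqrt n$, there is an algorithm for D$k$S with ratio $O(n^{1/4})$ that runs in time $O(n^6)$.
\end{theorem}

\begin{corollary}\label{cor:main}
For all $k$, D$k$S can be approximated
\begin{enumerate}
\item with ratio $O(n^{1/4+\eps})$ in time $n^{3.42\log(1/\eps)+O(1)}$, so that $\kappa(\eps)=O(\log(1/\eps))$;
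\item with ratio $O(n^{1/4})$ in time $n^{O(\log\log n)}$.
\end{enumerate}
\end{corollary}

\begin{proof}
If $k\le\sqrt n$, use Theorem~\ref{thm:three}. Otherwise $2/\beta\le4$, and we use Theorem~\ref{thm:general} with $g=\max\{2^{14},n^\eps\}$ or with $g=2^{14}$. Note that $\beta(1-\beta)\le1/4$ and $2/\log(3/2)<3.42$. Graphs with $n<2^{14}$ are handled by brute force.
\end{proof}

\begin{remark}
We do not obtain ratio $O(n^{1/4})$ in polynomial time for all $k$. For $k\ge n^{1/2+\theta}$, Theorem~\ref{thm:general} with $g=\max\{2^{14},n^{\theta^2}\}$ gives this ratio in time $n^{O(\log(1/\theta))}$. The second part of Question~\ref{q:main} therefore stays open only for $\sqrt n<k\le n^{1/2+o(1)}$.
\end{remark}

Lastly, the same search applies to the minimization version of D$k$S. In the \emph{smallest $m$-edge subgraph} problem one seeks the fewest vertices spanning at least $m$ edges. Its log-density threshold is $n^{3-2\sqrt2}$, and Chlamt\'a\v{c}, Dinitz, and Krauthgamer \cite{CDK} used caterpillars to obtain ratio $n^{3-2\sqrt2+\eps}$ in polynomial time for each fixed $\eps$.

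\begin{theorem}\label{thm:smes}
For $2^{14}\le g\le n$, the smallest $m$-edge subgraph problem can be approximated with ratio $O(g\,n^{3-2\sqrt2}\log n)$ in time $n^{O(1+\log(\log n/\log g))}$. In particular, ratio $O(n^{3-2\sqrt2}\log n)$ is achievable in time $n^{O(\log\log n)}$.
\end{theorem}

\subsection{Proof techniques}

This subsection is informal, and the proofs do not rely on it.

\subsubsection{Large patterns of small treewidth}

For planted clique, the classical way to gain signal is to enumerate more seeds \cite{AKS}. Kunisky and Mao \cite{KM} gain it from subgraph counts instead. Their patterns have a growing number of vertices but bounded treewidth, so dynamic programming evaluates them with an exponent that depends only on the treewidth. They also evaluate tree patterns with vertex weights determined by a few seeds.

We apply this principle to D$k$S. Our statistics are truncated counts of trees whose leaves are mapped to seeds, and \emph{many leaves share the same seed}. After identifying such leaves, a pattern with $T$ seeds has treewidth at most $T+1$, however large it is. We evaluate it by repeated multiplication with the adjacency matrix. The task is then to find large patterns with few seeds that are certain to occur in an arbitrary dense subgraph $H$.

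\subsubsection{Reusing seeds}

If $k=\sqrt n/b$, we pass to the bipartite graph between the neighborhoods of two seeds. Its degrees are about $b^2$, and those of its part in $H$ are about $b$. Each step of a walk in this graph has the effect of one more caterpillar leaf, but needs no new seed. The pattern is a long path together with two apex vertices, and has treewidth three.

If $k=b\sqrt n$, these degrees are below one and the walk dies out. We instead restrict the graph to the vertices at distance two from a seed, and take the next distance-two neighborhood \emph{inside the restricted graph}. That graph is sparser, so the next restriction is more selective. Alternating between the two sides of a bipartite graph, the fractions of $V$ that are kept satisfy $\theta_{t+1}=\theta_t\theta_{t-1}$. The gain from the $t$th seed is thus $b^{F_t}$, with $F_t$ the Fibonacci numbers, and $O(\log(\log n/\log b))$ seeds suffice.

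\subsubsection{Worst-case inputs}

In an arbitrary graph, degrees may be irregular and walks may collide. The signs and color-coding used in \cite{KM} do not help here. We instead cap the count at each vertex, and test each intermediate vector by greedy peeling. Either a test finds a dense subgraph, or it certifies that collisions are rare and that few edges of $H$ meet vertices of large degree. Each round loses constant factors, but a potential function shows that these losses are outweighed by the gains.

\subsection{Related work}

\paragraph{Log-density algorithms}
The alternative between finding a dense subgraph and certifying expansion is the basis of \cite{FKP} and \cite{BCCFV}. Our tests are weighted forms of the removal of high-degree vertices in \cite{FKP}, the local search of \cite{BCCFV}, and greedy peeling \cite{AITT,Cha}. The reductions in Appendix~\ref{app:reductions} are standard. What is new is the reuse of seeds and its analysis. The log-density framework was extended to other problems in \cite{CDK,CDM}.

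\paragraph{Extremal graph theory}
Passing to the bipartite graph between two neighborhoods goes back to the work of Erd\H{o}s and Simonovits on the Tur\'an number of the cube \cite{ES}. Restricting to a neighborhood of a well-chosen vertex is the basic step of dependent random choice \cite{FS}.

\section{Preliminaries}

\subsection{Notation}

Let $A$ be the adjacency matrix of $G$. A \emph{weight} is a vector $x\in[0,1]^V$, and its \emph{mass} is $|x|=\sum_vx_v$. We write $\1_W$ for the indicator of $W$, and abbreviate $\1=\1_V$ and $\1_v=\1_{\{v\}}$. Inequalities, minima, and products $x\cdot y$ of vectors are taken coordinatewise.

In Sections~\ref{sec:pairs} through~\ref{sec:three} we fix integers $2\le k\le n$ and $1\le\lambda\le n$. The goal there is to find a subgraph with $O(k)$ vertices and average degree $\Omega(\lambda)$.

\subsection{Computational model}

We count arithmetic operations on rational numbers. Each round of our search multiplies the bit length of these numbers by $O(\log n)$, so a search of depth $T$ uses numbers of $(\log n)^{O(T)}$ bits. Hence the bounds in Table~\ref{tab:results} also hold for bit operations.

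\subsection{Dense pairs and sparse weights}\label{sec:pairs}

\begin{definition}
A pair of weights $(x,y)$ is a \emph{dense pair} if
\[
0<\max\{|x|,|y|\}\le k\qquad\text{and}\qquad x^\top Ay\ge\lambda\max\{|x|,|y|\}.
\]
A weight $z$ is \emph{sparse} if $\zeta^\top Ay\le\lambda(|\zeta|+|y|)$ for all weights $\zeta\le z$ and all weights $y$.
\end{definition}

\begin{lemma}[Rounding]\label{lem:round}
From a dense pair one can compute, in time $O(n^2)$, a nonempty set $W$ with $|W|\le2k$ and $e(W)\ge\lambda|W|/8$.
\end{lemma}

\begin{proof}
Let $M=\max\{|x|,|y|\}$. Since $\lambda M\le x^\top Ay\le M^2$, we have $M\ge1$. So $s=\lceil M\rceil$ satisfies $s\le\min\{k,2M\}$. Let $X$ index the $s$ largest coordinates of $Ay$, and let $Y$ index the $s$ largest coordinates of $A\1_X$. Then
\[
\1_X^\top A\1_Y\ge\1_X^\top Ay\ge x^\top Ay\ge\lambda s/2 .
\]
The left side counts each edge inside $W=X\cup Y$ at most twice, and $|W|\le2s$.
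\end{proof}

To \emph{peel} a pair of weights $(\xi,\eta)$ at thresholds $s,t>0$, we repeatedly set to zero a positive coordinate $\xi_u$ with $(A\eta)_u<s$, or a positive coordinate $\eta_w$ with $(A\xi)_w<t$. The conditions always refer to the current vectors. This takes time $O(n^2)$.

\begin{lemma}[Peeling]\label{lem:peel}
Let $(\xi^*,\eta^*)$ be the result of peeling $(\xi,\eta)$. One of the following holds.
\begin{enumerate}
\item Both vectors are nonzero, $A\eta^*\ge s$ on $\supp\xi^*$, and $A\xi^*\ge t$ on $\supp\eta^*$.
\item For all weights $\xi'\le\xi$ and $\eta'\le\eta$, we have $\xi'^\top A\eta'\le s|\xi'|+t|\eta'|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $s,t>0$, either both final vectors are nonzero, which is the first case, or both vanish. If both vanish, assign each nonzero term $\xi'_uA_{uw}\eta'_w$ to whichever of the coordinates $\xi_u,\eta_w$ was set to zero first. The terms assigned to $\xi_u$ sum to at most $\xi'_u$ times the value of $(A\eta)_u$ at that moment, hence to at most $s\xi'_u$. Likewise those assigned to $\eta_w$ sum to at most $t\eta'_w$.
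\end{proof}

\begin{lemma}[Testing]\label{lem:test}
There is a procedure \Test\ that, given a weight $z$ with $|z|\le k$, runs in time $O(n^2)$ and either finds a dense pair or correctly reports that $z$ is sparse.
\end{lemma}

\begin{proof}
Peel $(z,\1)$ at thresholds $s=t=\lambda$. In the second case of Lemma~\ref{lem:peel}, $z$ is sparse. In the first case, write the result as $(z^*,\1_Y)$. If $|Y|\le k$, this is a dense pair. Otherwise take any $Y'\subseteq Y$ of size $k$. Then $z^{*\top}A\1_{Y'}\ge\lambda k$, so $(z^*,\1_{Y'})$ is a dense pair.
\end{proof}

All of the procedures below halt as soon as a dense pair is found. We call a run \emph{unsuccessful} if this never happens. In an unsuccessful run, every weight passed to \Test\ is sparse.

\section{Analysis of seeded walks}\label{sec:walks}

\subsection{States and walks}

The algorithm maintains two weights, which we think of as the sides of a bipartite graph.

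\begin{definition}
A \emph{state} is a tuple $S=(x,y,p,q)$, where $x,y$ are weights and $p,q\ge1$ are numbers with $|x|\le kp$ and $|y|\le kq$.
\end{definition}

The first procedure removes the vertices with large degree into the opposite side.

\begin{algorithm}[$\Trim(S)$]
Let $B_1=\{u:(Ay)_u>\lambda q\}$ and $B_2=\{w:(Ax)_w>\lambda p\}$.
\begin{enumerate}
\item If $|B_1|\ge k$, take $B\subseteq B_1$ of size $k$ and output the dense pair $(\1_B,y/q)$. If $|B_2|\ge k$, do the same with $B_2$ and $x/p$.
\item Otherwise run $\Test(\1_{B_1})$ and $\Test(\1_{B_2})$.
\item Return $\bar x=x\cdot\1_{V\setminus B_1}$ and $\bar y=y\cdot\1_{V\setminus B_2}$.
\end{enumerate}
\end{algorithm}

The second procedure counts walks from a seed, with the count capped at each step. Put $L=\lfloor\log k\rfloor+1$ and
\[
M_i=p^{\lceil i/2\rceil}q^{\lfloor i/2\rfloor}\qquad(i\ge0).
\]
The \emph{length} $\ell$ of the state is the least $i\in\{1,\dots,L\}$ with $M_i>k$. If there is no such $i$, we set $\ell=L$.

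\begin{algorithm}[$\Walk(S,v)$, run after $\Trim(S)$, for a seed $v\in\supp\bar y$]\leavevmode
\begin{enumerate}
\item Set $z_0=\1_v$. For $i=1,\dots,\ell$, set
\[
z_i=\begin{cases}\bar x\cdot\min\{\1,Az_{i-1}/\lambda\},& i\text{ odd},\\ \bar y\cdot\min\{\1,Az_{i-1}/\lambda\},& i\text{ even}.\end{cases}
\]
\item Run \Test\ on $z_0,\dots,z_{\ell-1}$ and on $\min\{1,k/M_\ell\}\,z_\ell$.
\item If $M_\ell>k$, return the \emph{child state}
\[
S'=\begin{cases}(z_\ell,\,y,\,M_\ell/k,\,q),&\ell\text{ odd},\\ (z_\ell,\,x,\,M_\ell/k,\,p),&\ell\text{ even}.\end{cases}
\]
\end{enumerate}
\end{algorithm}

\begin{lemma}\label{lem:visible}
We have $|z_i|\le M_i$ for all $i\le\ell$. In particular, every weight tested in \Walk\ has mass at most $k$, and $S'$ is a state.
\end{lemma}

\begin{proof}
For odd $i$, the weight $z_{i-1}$ is supported in $\supp\bar y$, where $Ax\le\lambda p$. Hence $|z_i|\le z_{i-1}^\top Ax/\lambda\le p|z_{i-1}|$. For even $i$, the same argument gives $|z_i|\le q|z_{i-1}|$.
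\end{proof}

\subsection{Hidden dense structure}

We next describe the part of the hidden subgraph that survives in a state. It is used only in the analysis.

\begin{definition}\label{def:carry}
A state $(x,y,p,q)$ \emph{carries} a triple $(\tau,\mu,\delta)$ of positive numbers if there are weights $\xi\le x$ and $\eta\le y$ with
\[
|\xi|\ge\tau\mu,\qquad|\eta|\le\tau\delta,\qquad A\eta\ge\lambda\delta\ \text{ on }\supp\xi .
\]
\end{definition}

Thus the edge density between $\xi$ and $\eta$ is at least $\lambda/\tau$, and $\mu,\delta$ play the role of the two degrees in units of $\lambda$. Since $\lambda\delta\le|\eta|\le\tau\delta$ and $|\xi|\le n$, any carried triple satisfies
\begin{equation}\label{eq:trivial}
\tau\ge1,\qquad\mu\le n .
\end{equation}
If $G$ has a subgraph with vertex set $U$ and minimum degree at least $\lambda\delta$, then taking $\xi=\eta=\1_U$ shows that the \emph{initial state}
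\[
S_0=(\1,\1,n/k,n/k)
\]
carries $(|U|/\delta,\delta,\delta)$.

\begin{lemma}[Core]\label{lem:core}
Suppose that $S$ carries $(\tau,\mu,\delta)$ through $(\xi,\eta)$, that $\mu,\delta\ge16$, and that $\Trim(S)$ is unsuccessful. Then there are nonzero weights $\xi^*\le\min\{\xi,\bar x\}$ and $\eta^*\le\min\{\eta,\bar y\}$ with
\[
|\xi^*|\le\tau\mu,\qquad|\eta^*|\le\tau\delta,\qquad A\eta^*\ge\frac{\lambda\delta}4\ \text{ on }\supp\xi^*,\qquad A\xi^*\ge\frac{\lambda\mu}4\ \text{ on }\supp\eta^* .
\]
We call $(\xi^*,\eta^*)$ a \emph{core} of $S$.
\end{lemma}

\begin{proof}
Scale $\xi$ down so that $|\xi|=\tau\mu$. Then $\xi^\top A\eta\ge\lambda\tau\mu\delta$. Since $\1_{B_1}$ and $\1_{B_2}$ are sparse, setting $\xi$ to zero on $B_1$ and $\eta$ to zero on $B_2$ decreases this quantity by at most
\[
2\lambda(|\xi|+|\eta|)\le2\lambda\tau(\mu+\delta)\le\lambda\tau\mu\delta/4 .
\]
Peel the resulting pair at thresholds $s=\lambda\delta/4$ and $t=\lambda\mu/4$. The second case of Lemma~\ref{lem:peel} would give
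\[
\tfrac34\lambda\tau\mu\delta\le s\tau\mu+t\tau\delta=\tfrac12\lambda\tau\mu\delta,
\]
which is false. So the first case holds.
\end{proof}

\subsection{Growth along a walk}

The following lemma shows that capping loses little as long as the tests find nothing.

\begin{lemma}[Growth]\label{lem:growth}
Let $z$ be sparse, and let $\zeta\le z$ and $\eta$ be weights with $A\eta\ge\lambda d$ on $\supp\zeta$. Then $\zeta'=\eta\cdot\min\{\1,A\zeta/\lambda\}$ satisfies $|\zeta'|\ge(d-1)|\zeta|$.
\end{lemma}

\begin{proof}
Let $B=\{w:(A\zeta)_w>\lambda\}$. On $B$ we have $\zeta'=\eta$, so sparsity gives
\[
\zeta^\top A(\eta\cdot\1_B)\le\lambda|\zeta|+\lambda|\zeta'\cdot\1_B| .
\]
Outside $B$ the cap is inactive, so $\zeta^\top A(\eta\cdot\1_{V\setminus B})=\lambda|\zeta'\cdot\1_{V\setminus B}|$. Adding the two gives
\[
\lambda d|\zeta|\le\zeta^\top A\eta\le\lambda|\zeta|+\lambda|\zeta'| .\qedhere
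\]
\end{proof}

\begin{lemma}[One round]\label{lem:step}
In the setting of Lemma~\ref{lem:core}, let $v\in\supp\eta^*$, and suppose that $\Walk(S,v)$ is unsuccessful. Then there are weights $\zeta_i\le z_i$ for $0\le i\le\ell$, supported in $\supp\xi^*$ for odd $i$ and in $\supp\eta^*$ for even $i$, with
\begin{equation}\label{eq:hidden}
|\zeta_i|\ge(\mu/8)^{\lceil i/2\rceil}(\delta/8)^{\lfloor i/2\rfloor}.
\end{equation}
Moreover $M_\ell>k$, and the child state carries
\[
\Bigl(\tau,\ \frac{|\zeta_\ell|}{\tau},\ \delta\Bigr)\ \text{ if $\ell$ is odd},\qquad\Bigl(4\tau,\ \frac{|\zeta_\ell|}{4\tau},\ \frac\mu4\Bigr)\ \text{ if $\ell$ is even}.
\]
\end{lemma}

\begin{proof}
Define $\zeta_i$ by the recursion for $z_i$, starting from $\zeta_0=\1_v$, with $(\xi^*,\eta^*)$ in place of $(\bar x,\bar y)$. The recursion is monotone, so $\zeta_i\le z_i$, and the supports are as stated. The weights $z_0,\dots,z_{\ell-1}$ are sparse. By Lemma~\ref{lem:growth}, an odd step multiplies the mass by at least $\mu/4-1\ge\mu/8$, and an even step by at least $\delta/4-1\ge\delta/8$. This proves \eqref{eq:hidden}.

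Both factors are at least $2$, so Lemma~\ref{lem:visible} gives $M_\ell\ge|\zeta_\ell|\ge2^\ell$. If $\ell=L$, this exceeds $k$. If $\ell<L$, then $M_\ell>k$ by the definition of $\ell$.

For odd $\ell$, use the pair $(\zeta_\ell,\eta)$ in Definition~\ref{def:carry}. This is valid because $\supp\zeta_\ell\subseteq\supp\xi$. For even $\ell$, use the pair $(\zeta_\ell,\xi^*)$. Here $\xi^*\le x$ and $|\xi^*|\le(4\tau)(\mu/4)$, and $A\xi^*\ge\lambda\mu/4$ on $\supp\zeta_\ell\subseteq\supp\eta^*$.
\end{proof}

For odd $\ell$ we kept the original $\eta$ and discarded $\eta^*$. This prevents constant losses from accumulating on a side that is left unchanged for many rounds.

\section{Search with logarithmically many seeds}\label{sec:search}

We now iterate the round of Section~\ref{sec:walks}.

\begin{algorithm}[$\textsc{Search}(S,T)$]
If $T=0$, return. Otherwise run $\Trim(S)$. Then, for each $v\in\supp\bar y$, run $\Walk(S,v)$, and if it returns a child state $S'$, run $\textsc{Search}(S',T-1)$.
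\end{algorithm}

Each call to \Walk\ takes time $O(n^2\log n)$, so the search takes time $O(n^{T+2}\log n)$. The exponent $\sigma$ in the next theorem is needed only for the analysis.

\begin{theorem}\label{thm:search}
Let $0<\sigma\le1$ and $2^{14}\le g\le n$. Suppose that $G$ has a subgraph on $h$ vertices with minimum degree at least $\lambda\delta_0$, where
\begin{equation}\label{eq:hyp}
\delta_0\ge g\,(n/k)^\sigma\qquad\text{and}\qquad h/\delta_0\le k^\sigma/g .
\end{equation}
Then $\textsc{Search}(S_0,T)$ finds a dense pair, where
\[
T=\Bigl\lfloor\frac{2\log n}{\log k}\Bigr\rfloor+2J,\qquad J=\Bigl\lfloor\log_{3/2}\frac{\log n}{\log g}\Bigr\rfloor+1 .
\]
\end{theorem}

\begin{proof}
Suppose that the run is unsuccessful. Starting from $S_0$, which carries $(h/\delta_0,\delta_0,\delta_0)$, we follow the branch given by Lemma~\ref{lem:step}. We check below that $\mu,\delta\ge16$ throughout, so that this branch continues for all $T$ rounds. Call a round \emph{short} if $\ell=1$ and \emph{long} otherwise, and call it \emph{odd} or \emph{even} according to $\ell$.

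\paragraph{Step 1: Short rounds.}
A round is short exactly when $p>k$, and it then replaces $p$ by $p/k$. In any round $M_{\ell-1}\le k$. So an odd round replaces $(p,q)$ by $(p',q)$ with $p'\le p$, and an even round replaces it by $(q',p)$ with $q'\le q$. The product $pq$ therefore never increases. It starts below $n^2$ and stays at least $1$, so there are at most $2\log n/\log k$ short rounds.

An even round starts with $p\le k$. Hence $q\le k$ at all times after the first even round, and $p,q\le k$ at all times after the second. It follows that each short round is preceded by at most one even round.

\paragraph{Step 2: Evolution of the slack.}
For a state $(x,y,p,q)$ carrying $(\tau,\mu,\delta)$, define
\[
a=\log\frac{\mu}{p^\sigma},\qquad b=\log\frac{\delta}{q^\sigma},\qquad c=\log\frac{k^\sigma}{\tau},\qquad\Phi=a+c .
\]
Put $\gamma=\log g\ge14$. By \eqref{eq:hyp}, initially $a,b,c\ge\gamma$. We use primes for the values after a round.

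By \eqref{eq:hidden} and the definition of $M_\ell$,
\[
\log|\zeta_\ell|\ge\sigma\log M_\ell+\lceil\ell/2\rceil(a-3)+\lfloor\ell/2\rfloor(b-3).
\]
For both parities, Lemma~\ref{lem:step} gives $\mu'=|\zeta_\ell|/\tau'$ and $p'=M_\ell/k$. Therefore
\begin{equation}\label{eq:a}
a'\ge\lceil\ell/2\rceil(a-3)+\lfloor\ell/2\rfloor(b-3)+c' .
\end{equation}
The same lemma gives
\begin{equation}\label{eq:bc}
(b',c')=(b,c)\ \text{ in an odd round},\qquad(b',c')=(a-2,\,c-2)\ \text{ in an even round}.
\end{equation}

We claim that $a$ and $\Phi$ never decrease, and that at all times
\begin{equation}\label{eq:inv}
a\ge\gamma,\qquad\Phi\ge2\gamma,\qquad b\ge\gamma-2,\qquad b+c\ge2\gamma-4 .
\end{equation}
These inequalities hold initially. Since $p,q\ge1$, they imply $\mu,\delta\ge2^{12}$, so Lemma~\ref{lem:step} applies to the next round. There are three cases.
\begin{itemize}
\item In a short round, Step 1 and \eqref{eq:bc} give $c\ge\gamma-2$. So $a'\ge a-3+c\ge a$, while $b$ and $c$ are unchanged.
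\item In a long odd round, \eqref{eq:a} gives $a'\ge2a+b+c-9=a+\Phi+b-9\ge a$. Again $b$ and $c$ are unchanged, so
\begin{equation}\label{eq:odd}
\Phi'\ge2\Phi+b-9\ge2\Phi .
\end{equation}
\item In an even round, \eqref{eq:a} gives $a'\ge a+(b+c)-8\ge a$. Also $b'=a-2\ge\gamma-2$, and
\begin{equation}\label{eq:even}
\Phi'\ge\Phi+(b+c)-10\ge\Phi,\qquad b'+c'=\Phi-4\ge2\gamma-4 .
\end{equation}
\end{itemize}
This proves the claim by induction.

\paragraph{Step 3: Geometric growth.}
Consider two successive long rounds, possibly separated by short ones, and let $\Phi_1$ be the value of $\Phi$ before the first. If either round is odd, then by \eqref{eq:odd} the value after the second is at least $2\Phi_1$. Suppose that both are even. The first sets $b+c=\Phi_1-4$, and short rounds do not change this sum. By \eqref{eq:even}, the value after the second is at least $2\Phi_1-14$. This is at least $\frac32\Phi_1$, since $\Phi_1\ge28$.

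By Step 1, at least $2J$ of the $T$ rounds are long. The final value of $\Phi$ is thus at least $(3/2)^J\cdot2\gamma>2\log n$. On the other hand, \eqref{eq:trivial} gives
\[
\Phi\le\log\mu+\log k\le2\log n,
\]
which is a contradiction.
\end{proof}

\section{Search with three seeds}\label{sec:three}

In this section $k\le\sqrt n$. Put $r=n/k^2\ge1$ and $D=n/k=kr$, and let $V_0$ be the set of vertices of degree at most $\lambda D$. For $v\in V_0$, the vector
\[
N_v=A\1_v/\lambda
\]
is a weight of mass at most $kr$.

\begin{algorithm}[\textsc{ThreeSeeds}]
Run $\Trim(S_0)$. Then, for all $v_1,v_2\in V_0$:
\begin{enumerate}
\item Run \Trim\ on the states $S_1=(N_{v_1},\1,r,D)$ and $S_2=(N_{v_2},N_{v_1},r,r)$.
\item Run $\Walk(S_2,v_3)$ for every admissible seed $v_3$.
\end{enumerate}
\end{algorithm}

This takes time $O(n^5\log n)$.

\begin{theorem}\label{thm:threeseeds}
If $k\le\sqrt n$ and $G$ has a subgraph on at most $k$ vertices with minimum degree at least $32\lambda n^{1/4}$, then \textsc{ThreeSeeds} finds a dense pair.
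\end{theorem}

\begin{proof}
Suppose that the run is unsuccessful. Let $U$ be the vertex set of the subgraph, and put
\[
\delta=32n^{1/4},\qquad\tau=\frac{|U|}{\delta}\le\frac k\delta,\qquad\mu=\frac{\delta}{4\tau}\ge\frac{\delta^2}{4k}=256\sqrt r .
\]

\paragraph{The first seed.}
The state $S_0$ carries $(\tau,\delta,\delta)$ through $(\1_U,\1_U)$. Let $(\xi_0,\eta_0)$ be a core, and choose $v_1\in\supp\eta_0\subseteq V_0$. The weight $\xi_0\cdot N_{v_1}$ is supported in $U$, and its mass is
\[
(A\xi_0)_{v_1}/\lambda\ge\delta/4=\tau\mu .
\]
So $S_1$ carries $(\tau,\mu,\delta)$ through $(\xi_0\cdot N_{v_1},\1_U)$.

\paragraph{The second seed.}
Let $(\xi_1,\eta_1)$ be a core of $S_1$, and choose $v_2\in\supp\xi_1$. For the state $S_1$ we have $B_1=V\setminus V_0$, so $v_2\in V_0$. The weight $\eta_1\cdot N_{v_2}$ has mass $(A\eta_1)_{v_2}/\lambda\ge\delta/4=\tau\mu$, and $A\xi_1\ge\lambda\mu/4$ on its support. Also $\xi_1\le N_{v_1}$ and $|\xi_1|\le\tau\mu$. Hence $S_2$ carries $(4\tau,\nu,\nu)$ through $(\eta_1\cdot N_{v_2},\xi_1)$, where
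\[
\nu=\mu/4\ge64\sqrt r .
\]

\paragraph{The walk.}
Let $(\xi_2,\eta_2)$ be a core of $S_2$, and choose $v_3\in\supp\eta_2$. Here $M_i=r^i$. Lemma~\ref{lem:step} gives $r^\ell>k$, together with weights $\zeta_i\le z_i$ such that
\[
|\zeta_i|\ge(\nu/8)^i\ge(8\sqrt r)^i .
\]

Let $\zeta$ be any weight that lies below a sparse weight and is supported in $\supp\xi_2$ or in $\supp\eta_2$. Apply Lemma~\ref{lem:growth} with the opposite side of the core, whose mass is at most $4\tau\nu$. This gives $(\nu/8)|\zeta|\le4\tau\nu$, so
\begin{equation}\label{eq:cap}
|\zeta|\le32\tau\le kn^{-1/4}.
\end{equation}
The walk tests both $z_{\ell-1}$ and $kr^{-\ell}z_\ell$, so \eqref{eq:cap} applies to $\zeta_{\ell-1}$ and to $kr^{-\ell}\zeta_\ell$. But the product of their masses is at least
\[
(8\sqrt r)^{2\ell-1}\,kr^{-\ell}\ge\frac{8k}{\sqrt r}=8\,(kn^{-1/4})^2,
\]
which contradicts \eqref{eq:cap}.
\end{proof}

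\section{Approximation algorithms}

It remains to combine the sets found above into a single solution. We use the following standard reduction, proved in Appendix~\ref{app:dks}.

\begin{lemma}\label{lem:reduce}
Let $\delta\ge1$. Suppose that a procedure, given a graph on $V$ and an integer $\lambda\ge1$, finds a dense pair whenever the graph has a subgraph on at most $k$ vertices with minimum degree at least $\lambda\delta$. Then D$k$S can be approximated with ratio $O(\delta)$ using $O(k\log n)$ calls to the procedure and $O(kn^2\log n)$ further operations.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Take $\sigma=\beta$ and $\delta_0=g\,n^{\beta(1-\beta)}$. Since $k=n^\beta$, we have $(n/k)^\beta=n^{\beta(1-\beta)}=k^{1-\beta}$. So $\delta_0=g(n/k)^\sigma$ and $k/\delta_0=k^\sigma/g$, and \eqref{eq:hyp} holds for all $h\le k$. Apply Theorem~\ref{thm:search} and Lemma~\ref{lem:reduce}.
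\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Apply Theorem~\ref{thm:threeseeds} and Lemma~\ref{lem:reduce} with $\delta=32n^{1/4}$. Since $k\le\sqrt n$, the runtime is $O(kn^5\log^2n)=O(n^6)$.
\end{proof}

Theorem~\ref{thm:smes} uses Theorem~\ref{thm:search} with a different value of $\sigma$. Its proof is given in Appendix~\ref{app:smes}.

\appendix

\section{Omitted proofs of the reductions}\label{app:reductions}

For $X\subseteq V$, let $G_X$ be the graph obtained from $G$ by deleting the edges inside $X$. If $W$ spans $j$ edges of $G_X$, then $e(X\cup W)\ge e(X)+j$. We also use the fact that a graph with $j\ge1$ edges on at most $h$ vertices has a subgraph of minimum degree at least $j/h$. This follows by repeatedly deleting vertices of smaller degree.

\subsection{Proof of Lemma~\ref{lem:reduce}}\label{app:dks}

\begin{proof}
We form several candidates and return the best. The first consists of the endpoints of any $\min\{|E|,\lfloor k/2\rfloor\}$ edges. It spans at least $\min\{\OPT,k/3\}$ edges. If $\OPT<2k\delta$, this is at least $\OPT/(6\delta)$, and we are done.

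There is one further candidate for each power of two $\lambda\in[1,n]$. Start with $X=\varnothing$. While $|X|<k$, run the procedure on $G_X$, and stop if it fails. If it succeeds, round its output to a set $W$ by Lemma~\ref{lem:round} and add $W$ to $X$. Each success adds a new vertex, so there are at most $k$ calls. At all times $|X|\le3k$ and $e(X)\ge\lambda|X|/8$.

Finally, delete vertices of minimum degree in $G[X]$ until at most $k$ remain. A deletion from a set of size $s$ keeps at least a fraction $(s-2)/s$ of the edges. So in total we keep at least a fraction
\[
\frac{k(k-1)}{3k(3k-1)}\ge\frac1{15}.
\]

Now assume $\OPT\ge2k\delta$, and consider the largest power of two $\lambda\le\OPT/(2k\delta)$. While $e(X)<\OPT/2$, an optimal set spans more than $\OPT/2$ edges of $G_X$. It then contains a subgraph of $G_X$ of minimum degree at least $\OPT/(2k)\ge\lambda\delta$, and the procedure succeeds. So the loop ends either with $e(X)\ge\OPT/2$, or with $|X|\ge k$ and
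\[
e(X)\ge\lambda k/8\ge\OPT/(32\delta).
\]
In both cases the candidate spans $\Omega(\OPT/\delta)$ edges.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:smes}}\label{app:smes}

\begin{proof}
We try every value $h$ for the size of an optimal solution and keep the smallest feasible output. It suffices to analyze the correct value. Put
\[
\phi=3-2\sqrt2,\qquad\delta_0=\lceil gn^\phi\rceil,\qquad k=h\delta_0 .
\]
If $k\ge n$, output $V$. Otherwise write $k=n^\beta$, so that $\phi\le\beta<1$, and put $\sigma=\beta/(2-\beta)$. With $t=2-\beta$,
\[
\psi:=\frac{\beta(1-\beta)}{2-\beta}=3-t-\frac2t\le\phi .
\]
We have $(n/k)^\sigma=n^\psi$ and $k^{1-\sigma}=n^{2\psi}$. Hence
\[
\delta_0\ge g(n/k)^\sigma,\qquad\frac h{\delta_0}=\frac k{\delta_0^2}\le\frac{k}{g^2n^{2\psi}}\le\frac{k^\sigma}g .
\]
So \eqref{eq:hyp} holds for every subgraph on at most $h$ vertices. Since $\beta\ge\phi$, the depth in Theorem~\ref{thm:search} is $O(1+\log(\log n/\log g))$.

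Start with $X=\varnothing$, and let $m'=m-e(X)$ be the number of edges still needed. While $m'\ge k$, put $\lambda=\lfloor m'/k\rfloor\ge m'/(2k)$. An optimal set spans at least $m'$ edges of $G_X$, so it contains a subgraph of $G_X$ of minimum degree at least $m'/h\ge\lambda\delta_0$. Theorem~\ref{thm:search} and Lemma~\ref{lem:round} give a set $W$ with $|W|\le2k$ that spans at least $m'|W|/(16k)$ edges of $G_X$. Add $W$ to $X$. The new value of $m'$ is at most $m'\exp(-|W|/(16k))$.

It follows that the sets $W$ other than the last have total size at most $16k\ln m$. When the loop ends, fewer than $k$ edges are still needed, and we add the endpoints of that many edges of $G_X$. The output spans at least $m$ edges, and its size is at most
\[
16k\ln m+4k=O(h\,g\,n^{3-2\sqrt2}\log n).\qedhere
\]
\end{proof}

\end{document}
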